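# Smooth critical subsolutions from a quadratic polynomial and a truncation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernard proved that a $C^k$ Tonelli Hamiltonian whose Aubry set is a finite union of hyperbolic periodic orbits and fixed points has a $C^k$ critical subsolution, strict outside the projected Aubry set. We give a short elementary proof. Near each orbit the subsolution is a quadratic polynomial in the transverse variables, and one explicit formula extends it to the whole manifold. The proof uses no invariant manifolds, no weak KAM solutions and no perturbation of the Hamiltonian. It also gives the quadratic strictness estimate recently obtained by Chen and Zhu.

## 1. Introduction

Let $M$ be a compact smooth $n$-manifold without boundary, with a Riemannian distance $d$. Let $H:T^*M\to\mathbb R$ be a Tonelli Hamiltonian: it is $C^2$, superlinear in $p$, and $H_{pp}$ is positive definite. Let $L$ be its Lagrangian. The critical value $\alpha(H)$ is the least $c$ such that some Lipschitz function $u$ satisfies $H(x,du)\le c$ almost everywhere. Subtracting a constant from $H$, **we assume that $\alpha(H)=0$.**

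A *subsolution* is a Lipschitz function $u$ with $H(x,du)\le0$ almost everywhere. It satisfies
$$u(\gamma(b))-u(\gamma(a))\le\int_a^bL(\gamma,\dot\gamma)\,dt\tag{1}$$
for every absolutely continuous curve $\gamma$. A curve is *calibrated* by $u$ if equality holds on all its compact segments. The *Aubry set* $\tilde{\mathcal A}\subset T^*M$ is the union of the Hamiltonian orbits whose projections are calibrated on $\mathbb R$ by every subsolution. Its projection to $M$ is $\mathcal A$.

A fixed point is *hyperbolic* if the linearized vector field has no eigenvalue on the imaginary axis. A periodic orbit is *hyperbolic* if $1$ is a Floquet multiplier of multiplicity exactly two and no other multiplier has modulus one.

**Theorem.** *Let $H$ be a $C^k$ Tonelli Hamiltonian, $2\le k\le\infty$. Assume that $\tilde{\mathcal A}$ is a finite union of hyperbolic periodic orbits and hyperbolic fixed points. Then there are $u\in C^k(M)$ and $\kappa>0$ such that*
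$$H(x,du_x)\le-\kappa\,d(x,\mathcal A)^2\qquad\text{for all }x\in M.$$
*In particular, $u$ is a $C^k$ critical subsolution, strict outside $\mathcal A$.*

### Previous results

For every Tonelli Hamiltonian, Fathi and Siconolfi [FS] constructed a $C^1$ subsolution that is strict outside $\mathcal A$. Bernard [B2] improved this to $C^{1,1}$. In general there is no $C^2$ subsolution.

Without the quadratic bound, the Theorem is the main result of Bernard [B1]. Guerra and Sánchez-Morgado [GS] adapted his proof to time-periodic Hamiltonians. The quadratic bound is due to Chen and Zhu [CZ, Theorem 1.4], who build on Bernard's argument. I know of no other proof.

Besides a strict Lipschitz subsolution and a smoothing step, Bernard's proof uses:

1. a perturbation of $H$ by a flat potential that preserves the critical value, the Aubry set and hyperbolicity;
2. Fathi's theorem that some viscosity solution calibrates no complete orbit outside $\tilde{\mathcal A}$;
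3. the $C^{k-1}$ unstable manifold theorem;
4. the theory of Green bundles, to show that the unstable manifold is a graph;
5. a compactness argument for calibrated rays, to identify this graph with the differential of the viscosity solution.

### What is new

The proof below dispenses with items 1, 2, 3 and 5, and replaces item 4 by a short computation.

The main observation is Lemma 1: *any* strict subsolution defined near $\mathcal A$, with the right values on $\mathcal A$, can be glued to a global one. There is therefore no need to solve the Hamilton–Jacobi equation, either globally or locally. A local inequality suffices, and it follows from Taylor's formula at order two.

The proof occupies Sections 3 and 4. The two general facts it shares with Bernard's proof are stated in Section 2 and proved in the Appendix, so only textbook results are assumed. Section 5, which is not needed for the Theorem, shows that the method also gives $u\in C^{k+1}$ and that this is optimal. I have not found this last statement in the literature.

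## 2. Standard facts

By (1), a calibrated curve minimizes the action among all curves with the same endpoints, of any duration. Hence it is the projection of a Hamiltonian orbit $(\gamma,p)$, which is of class $C^k$ (see [F]). We recall three consequences.

**(a)** *Two curves calibrated by the same $u$ that meet at a common interior time coincide.* Following one and then the other gives a calibrated, hence $C^1$, curve. So their velocities agree.

**(b)** *Along a curve calibrated by $u$ we have $H=0$, and so $\frac{d}{dt}u(\gamma)=L=p\cdot\dot\gamma$.* The action $\int_a^b s^{-1}L(\gamma,s\dot\gamma)\,dt$ of a reparametrized segment is minimal at $s=1$, where its derivative is $(b-a)H$.

**(c)** *A nonconstant calibrated curve $\mathbb R\to M$ has nowhere zero velocity.* If $\dot\gamma(t_0)=0$, then $L(\gamma(t_0),0)=0$ by (b). The constant curve is then calibrated, contradicting (a).

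Thus, in the Theorem, $\mathcal A$ is a finite disjoint union of points and embedded $C^k$ circles.

The next two facts, from [FS] and [CIPP], hold for every Tonelli Hamiltonian.

**(S1)** There are a subsolution $w$ and a continuous function $V\ge0$, positive outside $\mathcal A$, such that $H(x,dw)\le-V$ almost everywhere.

**(S2)** For every $\delta>0$, mollifying $w$ gives $v\in C^\infty(M)$ with $|v-w|\le\delta$ and $H(x,dv)\le-V+\delta$.

We fix $w$ and $V$ from now on.

## 3. The problem is local

**Lemma 1.** *Let $U$ be an open neighbourhood of $\mathcal A$ and let $f\in C^r(U)$, $1\le r\le\infty$. Suppose that $f=w$ on $\mathcal A$ and that $H(x,df)<0$ on $U\setminus\mathcal A$. Then there is $u\in C^r(M)$ with $u=f$ near $\mathcal A$ and $H(x,du)<0$ on $M\setminus\mathcal A$.*

*Proof.* Fix a smooth $\chi:M\to[0,1]$, supported in $U$ and equal to $1$ near $\mathcal A$. The set $K=\operatorname{supp}d\chi$ is a compact subset of $U\setminus\mathcal A$. So there is $m>0$ such that $H(x,df)\le-m$ and $V/2\ge m$ on $K$. Since $\{H\le-m\}$ is compact, there is $\varepsilon>0$ such that
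$$H(x,P)\le-m\ \text{ and }\ |s|\le3\varepsilon\quad\Longrightarrow\quad H(x,P+s\,d\chi_x)<0.\tag{2}$$

Let $W$ be an open neighbourhood of $\mathcal A$ on which $\chi=1$ and $|f-w|<\varepsilon$. On $M\setminus W$, which contains $K$, the function $V$ has a positive lower bound. So (S2) gives a smooth $v$ with
$$|v-w|\le\varepsilon\ \text{ on }M,\qquad H(x,dv)\le-V/2\ \text{ on }M\setminus W.$$
Choose a smooth $\theta:\mathbb R\to[-3\varepsilon,3\varepsilon]$ with $0\le\theta'\le1$ and $\theta(s)=s$ for $|s|\le2\varepsilon$. Define
$$\boxed{\,u=v+\chi\cdot\theta(f-v)\,}$$
with $u=v$ outside $U$. This function is $C^r$, and $u=f$ on $W$. Moreover
$$du=P+\theta(f-v)\,d\chi,\qquad P=(1-\lambda)\,dv+\lambda\,df,\qquad\lambda=\chi\cdot\theta'(f-v)\in[0,1].$$
By convexity, $H(x,P)<0$ on $M\setminus W$ and $H(x,P)\le-m$ on $K$. Outside $K$ we have $du=P$, and on $K$ we apply (2). ∎

Truncating a difference of two functions is a familiar device for convex Hamiltonians; see for instance [TY, Lemma 3.1]. Its role here is to make the error from the cutoff $\chi$ small, whatever the sign or size of $f-w$.

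## 4. The local subsolution

Let $z(t)=(\gamma(t),p(t))$ be one of the orbits in $\tilde{\mathcal A}$, and let $A=\gamma(\mathbb R)$.

**Lemma 2.** *There are $c>0$ and a $C^k$ function $f$ near $A$ such that $f=w$ on $A$ and $H(x,df)\le-c\,d(x,A)^2$.*

*Proof.* We first choose coordinates, and write each point near $A$ as $x=\gamma(t)+y$, with $y$ in a fixed subspace $Y\subset\mathbb R^n$.

If $z$ is a fixed point, take any chart and put $t(x)=0$ and $Y=\mathbb R^n$. In this case "periodic" will mean constant.

If $z$ has least period $\tau>0$, a tubular neighbourhood of $A$ is the quotient of $\mathbb R\times B^{n-1}$ by the isometry $x\mapsto Gx+e_1$. Here $G$ is the identity, or the reflection in the last coordinate if the normal bundle is not orientable. Replace the parametrization of this tube by a $C^1$-close smooth one. In the resulting smooth coordinates, $\gamma$ lifts to a curve with $\dot\gamma_1>0$. Define the $C^k$ function $t(x)$ by $\gamma_1(t(x))=x_1$, and put $Y=\{y_1=0\}$. A family of matrices is called *periodic* if $S(t+\tau)=GS(t)G$.

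In both cases $Y\cap\mathbb R\dot\gamma(t)=\{0\}$.

**Step 1: Taylor expansion.** For a periodic $C^1$ family of symmetric matrices $S(t)$, set
$$\boxed{\,f_S(x)=w(\gamma(t))+p(t)\cdot y+\tfrac12S(t)y\cdot y,\qquad t=t(x),\quad y=x-\gamma(t).\,}$$
By periodicity this defines a function on a neighbourhood of $A$ in $M$. It equals $w$ on $A$. By (b), $w\circ\gamma$ has derivative $p\cdot\dot\gamma$, so it is $C^k$. Hence $f_S$ is $C^k$ whenever $S$ is smooth.

Let $\nu$ be the gradient of $t(x)$, that is, $\nu=e_1/\dot\gamma_1(t)$ for a periodic orbit and $\nu=0$ for a fixed point. Differentiation gives
$$df_S=p+q+\tfrac12(\dot Sy\cdot y)\,\nu,\qquad q=Sy+\big((\dot p-S\dot\gamma)\cdot y\big)\,\nu .$$
In both cases $q\cdot\dot\gamma=\dot p\cdot y$ and $(\nu\cdot\dot\gamma)\dot S=\dot S$. At $z(t)$ we have $H=0$, $H_x=-\dot p$ and $H_p=\dot\gamma$. So the terms linear in $y$ cancel in Taylor's formula, and uniformly in $t$,
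$$H(x,df_S)=\tfrac12Q_S(t,y)+o(|y|^2),\qquad Q_S(t,y)=\dot Sy\cdot y+H''[y,q].\tag{3}$$
Here $H''[y,q]$ is the Hessian quadratic form of $H$ at $z(t)$, evaluated on the vector $(y,q)$.

It remains to find a smooth periodic $S$ such that $Q_S(t,\cdot)$ is negative definite on $Y$ for all $t$. This condition is open for the $C^1$ topology on $S$, and convolution in $t$ preserves symmetry and periodicity. So it is enough to find such an $S$ of class $C^1$.

**Step 2: bounded Jacobi fields.** Consider the linearized system along $z$:
$$\dot\xi=H_{px}\xi+H_{pp}\eta,\qquad\dot\eta=-H_{xx}\xi-H_{xp}\eta.\tag{4}$$

*Claim. If $\xi(t_0)=0$ and $\xi$ is bounded on $[t_0,\infty)$ or on $(-\infty,t_0]$, then $\eta(t_0)=0$.*

We treat $t_0=0$ and the half-line $[0,\infty)$; the other cases are the same. Since $\gamma$ minimizes the action, the second variation
$$I(\phi,\psi)=\int_{\mathbb R}L''(\phi,\dot\phi)\cdot(\psi,\dot\psi)\,dt$$
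is positive semidefinite on Lipschitz fields with compact support. Here $L''$ is the Hessian matrix of $L$ at $(\gamma,\dot\gamma)$. Differentiating the identity $dL(x,H_p)=(-H_x,p)$ gives $L''(\xi,\dot\xi)=(\dot\eta,\eta)$.

Put $\rho=1-t/T$. Let $\xi_T=\rho\xi$ on $[0,T]$ and $\xi_T=0$ elsewhere. This field is Lipschitz because $\xi(0)=0$. Expanding $(\xi_T,\dot\xi_T)=\rho\,(\xi,\dot\xi)+\dot\rho\,(0,\xi)$, we get
$$I(\xi_T,\xi_T)=\int_0^T\Big(\frac d{dt}(\rho^2\,\eta\cdot\xi)+\dot\rho^2L_{vv}\xi\cdot\xi\Big)dt=\frac1{T^2}\int_0^TL_{vv}\xi\cdot\xi\,dt\longrightarrow0$$
as $T\to\infty$. By the Cauchy–Schwarz inequality, $I(\xi_T,\phi)\to0$ for each fixed $\phi$. On the other hand,
$$I(\xi_T,\phi)\longrightarrow\int_0^\infty\frac d{dt}(\eta\cdot\phi)\,dt=-\eta(0)\cdot\phi(0).$$
Since $\phi(0)$ is arbitrary, the Claim follows.

**Step 3: the choice of $S$.** Let $E^\pm$ be the space of solutions of (4) spanned by $\dot z$ and the solutions that tend to $0$ as $t\to\pm\infty$. The eigenvalues of a symplectic matrix come in pairs $\mu,1/\mu$, so hyperbolicity gives
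$$\dim E^\pm=n,\qquad E^+\cap E^-=\mathbb R\dot z.$$
The symplectic product $\eta\cdot\tilde\xi-\tilde\eta\cdot\xi$ of two solutions is constant. Letting $t\to\pm\infty$ shows that it vanishes on $E^\pm$.

Elements of $E^\pm$ are bounded as $t\to\pm\infty$. By the Claim, for each $t$ the map $(\xi,\eta)\mapsto\xi(t)$ from $E^\pm$ to $\mathbb R^n$ is injective, hence bijective. So there are $C^1$ matrices $S^\pm(t)$ with $\eta=S^\pm\xi$ on $E^\pm$. They are periodic because (4) is, and symmetric because the symplectic product vanishes. From $E^+\cap E^-=\mathbb R\dot z$ we get
$$S^\pm\dot\gamma=\dot p,\qquad\ker(S^+-S^-)=\mathbb R\dot\gamma.\tag{5}$$

In particular, $q=Sy$ in (3) when $S$ is $S^+$, $S^-$ or their average. For $(\xi,\eta)\in E^\pm$, equation (4) and the symmetry of $S^\pm$ give
$$H''[\xi,S^\pm\xi]=\eta\cdot\dot\xi-\dot\eta\cdot\xi=-\dot S^\pm\xi\cdot\xi .$$
Thus $Q_{S^+}=Q_{S^-}=0$. Now put
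$$S=\tfrac12(S^++S^-),\qquad D=\tfrac12(S^+-S^-).$$
The parallelogram identity for $H''$ yields
$$Q_S=\tfrac12Q_{S^+}+\tfrac12Q_{S^-}-H_{pp}Dy\cdot Dy=-H_{pp}Dy\cdot Dy .$$
By (5), $Dy\ne0$ for $y\in Y\setminus\{0\}$. So $Q_S$ is negative definite on $Y$, as required. ∎

**Proof of the Theorem.** Apply Lemma 2 on disjoint neighbourhoods of the finitely many components of $\mathcal A$, and then apply Lemma 1 with $r=k$. The resulting $u$ satisfies the quadratic bound on an open neighbourhood of $\mathcal A$. On the compact complement, $H(x,du)$ is continuous and negative, so the bound holds there too after decreasing $\kappa$. ∎

Quadratic test functions satisfying a Riccati inequality such as $Q_S<0$ are classical in the theory of sufficient conditions for optimality; see for instance [MP]. The Claim is a known property of orbits without conjugate points; see [CI]. The separation of the stable and unstable directions is also the source of the quadratic bound in [CZ], where it is applied to two weak KAM solutions obtained by Bernard's method.

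## 5. Two complements

**A shortcut using invariant manifolds.** Suppose one quotes, as [B1] does, that the local stable and unstable manifolds are graphs of closed $C^{k-1}$ forms. By (b), these forms have primitives $f^\pm$ near $A$ equal to $w$ on $A$. They satisfy $H(x,df^\pm)=0$, and $df^+\ne df^-$ off $A$. By strict convexity, Lemma 1 applies to $\frac12(f^++f^-)$. So, with that quotation, Lemma 1 and this paragraph already prove Bernard's theorem.

**One more derivative.** Avoiding invariant manifolds also improves the regularity.

**Proposition 3.** *For finite $k$, the function $u$ in the Theorem can be taken of class $C^{k+1}$. In general there is no subsolution of class $C^{k+2}$.*

*Proof.* By Lemma 1 it suffices to improve Lemma 2. At a fixed point, $f_S$ is already smooth.

For a periodic orbit, put $J_0=w\circ\gamma$, $J_1=p$ and $J_2=S=\frac12(S^++S^-)$. By (4), $S$ is $C^{k-1}$. By (b) and (5), the relation
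$$\dot J_j=J_{j+1}(\dot\gamma,\cdot)\tag{6}$$
holds for $j=0,1$. Contraction with a nonzero vector maps symmetric $(j+1)$-tensors onto symmetric $j$-tensors. For $2\le j\le k$, let $J_{j+1}$ be the symmetric solution of (6) of least Euclidean norm. It is of class $C^{k-j}$.

Let $P_t$ be the polynomial of degree at most $k+1$ with derivatives $J_j(t)$ at $\gamma(t)$, and put $R_j(s)=J_j(s)-d^jP_t(\gamma(s))$. Then $R_j(t)=0$, and $\dot R_j=R_{j+1}(\dot\gamma,\cdot)$ for $j\le k$. Also $R_{k+1}(s)=o(1)$ uniformly as $|s-t|\to0$. By descending induction, and since $\dot\gamma_1>0$,
$$R_j(s)=o\big(|\gamma(s)-\gamma(t)|^{k+1-j}\big)\qquad\text{uniformly, for }0\le j\le k+1.$$
Whitney's extension theorem [W] states that, under exactly this condition, the $J_j$ on a compact arc are the derivatives of a $C^{k+1}$ function. A partition of unity then gives $f\in C^{k+1}$ near $A$ with 2-jet $(w,p,S)$ along $A$. We have
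$$df(\gamma+y)=p+Sy+\tfrac12d^3f(y,y,\cdot)+o(|y|^2),\qquad d^3f(y,y,\dot\gamma)=\dot Sy\cdot y.$$
So (3) holds for $f$, with the same negative definite form $Q_S$.

For optimality, take $\varphi\in C^{k+1}(\mathbb R/\mathbb Z)$ that is not $C^{k+2}$. On $\mathbb T^2$ consider the $C^k$ Hamiltonian
$$H=\tfrac12\big(p_1+1-\varphi'(x_1)\big)^2+\tfrac12p_2^2-\sin^2(\pi x_2)-\tfrac12 .$$
The function $\varphi(x_1)$ satisfies $H(x,d\varphi)=-\sin^2(\pi x_2)$ and calibrates the closed curve $t\mapsto(t,0)$. This curve therefore has zero action. It follows that $\alpha(H)=0$ and that $\tilde{\mathcal A}$ is the orbit above this curve. Its multipliers are $1,1,e^{\pm\sqrt2\pi}$, so it is hyperbolic. By calibration, every subsolution equals $\varphi$ plus a constant on $\{x_2=0\}$, so none is $C^{k+2}$. ∎

## Appendix: proofs of (S1) and (S2)

These known facts do not involve hyperbolicity. We use the Lax–Oleinik formula (see [F]): for Lipschitz $u$, the minimum
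$$u_t(x)=\min_{\gamma(0)=x}\Big(u(\gamma(-t))+\int_{-t}^0L(\gamma,\dot\gamma)\,ds\Big)$$
is attained, is Lipschitz in $(t,x)\in[0,T]\times M$, and satisfies $\partial_tu_t+H(x,du_t)=0$ almost everywhere. For a related use of this formula to obtain strictness, see [DS].

*Proof of (S1).* If $\mathcal A=M$, take any subsolution and $V=0$. Otherwise fix $x_0\notin\mathcal A$.

Some subsolution $u$ calibrates no curve $\gamma:\mathbb R\to M$ with $\gamma(0)=x_0$. If not, each $u$ calibrates such a curve $\gamma_u$, unique by (a). A curve calibrated by $(u+\tilde u)/2$ is calibrated by both $u$ and $\tilde u$. So $\gamma_u$ does not depend on $u$, and $x_0\in\mathcal A$, a contradiction.

For this $u$ there is $T>0$ such that either no calibrated curve of duration $T$ ends at $x_0$, or none starts there. Otherwise concatenation gives calibrated curves on every $[-T,T]$, and these fit together by (a).

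In the first case, the continuous function $V_{x_0}=(u_T-u)/T$ is nonnegative by (1), and positive at $x_0$. By Jensen's inequality, $w_{x_0}=\frac1T\int_0^Tu_t\,dt$ satisfies, almost everywhere,
$$H(x,dw_{x_0})\le\frac1T\int_0^TH(x,du_t)\,dt=-V_{x_0}(x).$$
In the second case, apply this to $H(x,-p)$ and $-u$, which reverses time, and change the sign of the resulting function $w_{x_0}$.

Choose $x_1,x_2,\dots$ so that the open sets $\{V_{x_j}>0\}$ cover $M\setminus\mathcal A$. Subsolutions are equi-Lipschitz, so after adding constants on each component of $M$ the $w_{x_j}$ are uniformly bounded. By convexity,
$$w=\sum_{j\ge1}2^{-j}w_{x_j},\qquad V=\sum_{j\ge1}2^{-j}\min(V_{x_j},1)$$
satisfy (S1). ∎

*Proof of (S2).* Let $(\rho_i)$ be a finite smooth partition of unity subordinate to charts, and let $w_i$ be a mollification of $w$ in the $i$-th chart. As the mollification radius tends to $0$, Jensen's inequality and uniform continuity give $H(x,dw_i)\le-V+o(1)$ on $\operatorname{supp}\rho_i$. The function $v=\sum\rho_iw_i$ tends uniformly to $w$, and
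$$dv=\sum\rho_i\,dw_i+\sum(w_i-w)\,d\rho_i .$$
The first sum is a bounded convex combination, and the second tends uniformly to $0$. Hence $H(x,dv)\le-V+o(1)$. ∎

## References

[B1] P. Bernard, *Smooth critical sub-solutions of the Hamilton–Jacobi equation*, Math. Res. Lett. 14 (2007), 503–511.

[B2] P. Bernard, *Existence of $C^{1,1}$ critical sub-solutions of the Hamilton–Jacobi equation on compact manifolds*, Ann. Sci. École Norm. Sup. (4) 40 (2007), 445–452.

[CZ] Q. Chen and Z.-X. Zhu, *Hyperbolic periodic orbits and optimal $1/t$ convergence of the Lax–Oleinik semigroup*, arXiv:2611.03505.

[CI] G. Contreras and R. Iturriaga, *Convex Hamiltonians without conjugate points*, Ergodic Theory Dynam. Systems 19 (1999), 901–952.

[CIPP] G. Contreras, R. Iturriaga, G. P. Paternain and M. Paternain, *Lagrangian graphs, minimizing measures and Mañé's critical values*, Geom. Funct. Anal. 8 (1998), 788–809.

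[DS] A. Davini and A. Siconolfi, *Existence and regularity of strict critical subsolutions in the stationary ergodic setting*, arXiv:1205.3351.

[F] A. Fathi, *Weak KAM Theorem in Lagrangian Dynamics*, lecture notes, 10th preliminary version, 2008.

[FS] A. Fathi and A. Siconolfi, *Existence of $C^1$ critical subsolutions of the Hamilton–Jacobi equation*, Invent. Math. 155 (2004), 363–388.

[GS] E. Guerra and H. Sánchez-Morgado, *Vanishing viscosity limits for space-time periodic Hamiltonian-Jacobi-Bellman equations*, arXiv:1206.4716.

[MP] H. Maurer and S. Pickenhain, *Second-order sufficient conditions for control problems with mixed control-state constraints*, J. Optim. Theory Appl. 86 (1995), 649–667.

[TY] H. V. Tran and Y. Yu, *$L^\infty$ variational approximation of the Aubry set*, arXiv:2609.01557.

[W] H. Whitney, *Analytic extensions of differentiable functions defined in closed sets*, Trans. Amer. Math. Soc. 36 (1934), 63–89.
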